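\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dw}{\mathbf{d}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cco}{\overline{\mathrm{co}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence without the equilibrium assumption]{THE CONVERGENCE PROBLEM IN MEAN FIELD GAMES WITHOUT THE EQUILIBRIUM ASSUMPTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $N$-player stochastic differential game with closed-loop strategies and reflection at the boundary of a domain, and we do not assume that the players are at a Nash equilibrium. We prove that the iterated elimination of strictly dominated strategies leaves exactly one profile, the one given by the Nash system. For monotone couplings, all the strategies which survive $C\sqrt N$ rounds are within $C/N$ of the feedback given by the Master Equation, and the trajectories converge to those of the Mean Field Game. The order $\sqrt N$ is optimal: in a monotone game with a unique equilibrium, every strategy with values in the unit ball is approximated by strategies which survive $o(\sqrt N)$ rounds.
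\end{abstract}

\section{Introduction}

This article is about the mean field limit of a differential game whose players are rational, but are not assumed to predict each other correctly.

Mean Field Games go back to Lasry and Lions \cite{LL} and to Huang, Caines and Malham\'e \cite{HCM}. Their derivation from finite games in which everybody observes everybody else is known as the \emph{convergence problem}. We study it for the reflected dynamics considered by Ricciardi \cite{Ric2}, with a constant diffusion matrix. Player $i$ moves in a bounded domain $\Omega\subset\R^d$ according to
\begin{equation}\label{dyn}
dX^i_t=\alpha^i_t\,dt+dB^i_t-dk^i_t\,,
\end{equation}
where $k^i$ is the normal reflection term and the control $\alpha^i_t$ may depend on the past trajectories of all the players. She minimizes
\begin{equation}\label{cost}
J^i(\bo\alpha)=\E^{\bo\alpha}\left[\int_0^T\big(L(X^i_t,\alpha^i_t)+F(X^i_t,m^{N,i}_{\bo X_t})\big)\,dt+G(X^i_T,m^{N,i}_{\bo X_T})\right],
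\end{equation}
where $m^{N,i}_{\bo x}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$. Let $H$ be the Hamiltonian and $\nu$ the outward normal. A Nash equilibrium is obtained from the \emph{Nash system}
\begin{equation}\label{nash}
\begin{cases}
-\partial_tv^N_i-\frac12\sum_j\Delta_{x_j}v^N_i+H(x_i,D_{x_i}v^N_i)\\
\qquad\qquad+\sum_{j\ne i}H_p(x_j,D_{x_j}v^N_j)\cdot D_{x_j}v^N_i=F(x_i,m^{N,i}_{\bo x})\,,\\
v^N_i(T,\bo x)=G(x_i,m^{N,i}_{\bo x})\,,\qquad D_{x_j}v^N_i\cdot\nu(x_j)=0\ \text{ if }x_j\in\partial\Omega\,.
\end{cases}
\end{equation}
The expected limit as $N\to\infty$ is the Mean Field Games system
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\frac12\Delta u+H(x,Du)=F(x,m(t))\,,&u(T)=G(\cdot,m(T))\,,\\
\partial_tm-\frac12\Delta m-\mathrm{div}(mH_p(x,Du))=0\,,&m(0)=m_0\,,
\end{cases}
\end{equation}
with a Neumann condition for $u$ and a no-flux condition for $m$. The value $u(t,x)$, seen as a function $U(t,x,m)$ of the current distribution, solves the \emph{Master Equation}.

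For monotone couplings, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} proved on the torus that $v^N_i$ is within $C/N$ of $U(t,x_i,m^{N,i}_{\bo x})$. Ricciardi \cite{Ric1,Ric2} extended this to Neumann conditions. Without monotonicity, Lacker \cite{La} proved that approximate closed-loop equilibria accumulate at weak solutions of the Mean Field Game; see also \cite{Dj,LLF}.

All these theorems start from an equilibrium. They assume that each player already knows the strategies of the other $N-1$, and they leave open why this should be so. This question motivates the work on learning \cite{CH} and on Mean Field Games without rational expectations \cite{MoRy}.

Game theory has a classical way of doing without the assumption \cite{Ber,Pea}. A rational player does not use a strictly dominated strategy. If she knows that the others are rational, she can discard their dominated strategies and start again. The strategies left after $k$ rounds are those compatible with $k$ levels of this reasoning. Beliefs about the others may be wrong, and different players may hold incompatible ones. We prove the following.

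\begin{itemize}
\item[(i)] For every $N$ and every horizon, and without monotonicity, exactly one profile survives all the rounds. It is the feedback given by \eqref{nash}.
\item[(ii)] Under the assumptions of \cite{Ric2}, \emph{every} profile which survives $C\sqrt N$ rounds converges to the Mean Field Game, at the rates known for the Nash equilibrium.
\item[(iii)] The order $\sqrt N$ cannot be lowered. In every domain of dimension $d\ge2$ there is a game satisfying those assumptions in which $o(\sqrt N)$ rounds exclude, in the limit, no behaviour with speed at most one.
\end{itemize}

So the Mean Field Game follows from common knowledge of rationality alone, but not from any fixed number of its levels.

The scale $\sqrt N$ has the following heuristic explanation. The elimination proceeds backwards from time $T$. If it has settled the behaviour after time $t+\tau$, then at time $t$ a player can expect from the others a reward or a punishment of order at most $\tau$. To make her deviate by a quantity of order one, the expected reward must fluctuate like a Brownian motion, which exhausts its range in a time $\tau^2$. However, she may be wrong about the drifts of $N$ other players. This mistake can give the expected reward a restoring drift of order $\sqrt N$, which confines it to an interval of length $N^{-1/2}$. Deviations can therefore last when $\tau\gg N^{-1/2}$, and each round settles a time interval of length about $N^{-1/2}$.

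To our knowledge, iterated dominance has not been studied for these games. The closest results on (i) are those of Frankel and Pauzner \cite{FP} and of Burdzy, Frankel and Pauzner \cite{BFP}. There, aggregate shocks and strategic complementarities make binary coordination games solvable by iterated dominance; we use no order structure. Rationalizability with a continuum of players is studied in static models in \cite{Gue,JM}. For fixed $N$, best response iterations in Markov feedbacks are analysed in \cite{AAL,HHL,HLSY}. They follow one sequence of profiles, whereas we must control all beliefs at once, uniformly in $N$. From \cite{CDLL,Ric2} we take the comparison with the projections of $U$. In the proof of (iii), incentives are given through promised continuation costs, as in Sannikov \cite{San}.

The paper is organized as follows.

\begin{itemize}
\item Section 2 contains the definitions, the assumptions and the three main theorems.
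\item Section 3 collects what we need on the Nash system, the Master Equation and best responses.
\item In Section 4 we prove an inequality which describes the effect of one round of elimination.
\item In Section 5 we iterate it and obtain (i) and (ii).
\item In Section 6 we construct the hierarchies of beliefs which prove (iii).
\end{itemize}

\section{Notation and Assumptions}

The set $\Omega$ is the closure of a bounded connected open subset of $\R^d$ with smooth boundary. We write $\mathcal P(\Omega)$ for the probability measures on $\Omega$, $\dw$ for the $1$-Wasserstein distance, and $m^N_{\bo x}=\frac1N\sum_i\delta_{x_i}$. We set $\omega_N=N^{-1/2}$ if $d=1$, $\omega_N=N^{-1/2}\log(1+N)$ if $d=2$, and $\omega_N=N^{-1/d}$ if $d\ge3$.

We use the weak formulation. Under a probability $\P$, let $X^1_0,\dots,X^N_0$ be independent with law $m_0$, and let $B^1,\dots,B^N$ be independent Brownian motions, independent of $\bo X_0$. Let $X^i$ be the normally reflected Brownian motion driven by $B^i$, see \cite{LS}. The augmented filtration $(\F_t)$ generated by $\bo X_0$ and $\bo B$ is also the one generated by $\bo X$.

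A \emph{strategy} is a progressively measurable process with values in a control set $A\subset\R^d$. We identify strategies which agree $dt\otimes\P$-a.e., and we call $\A$ the set of strategies. For a family $\beta=(\beta^j)_{j\in I}$ of strategies we put
$$
\EE^\beta_t=\exp\Big(\sum_{j\in I}\int_0^t\beta^j\cdot dB^j-\frac12\int_0^t|\beta|^2ds\Big),\qquad\EE^\beta_{t,s}=\EE^\beta_s/\EE^\beta_t\,,
$$
where $|\beta|^2=\sum_j|\beta^j|^2$. A \emph{profile} $\bo\alpha\in\A^N$ defines the probability $\P^{\bo\alpha}=\EE^{\bo\alpha}_T\,\P$, under which $\bo X$ solves \eqref{dyn} with new Brownian motions. We write $\E^{\bo\alpha}_t$ for its conditional expectation given $\F_t$. When a player $i$ is fixed, $(\alpha,\beta)$ is the profile in which she uses $\alpha\in\A$ and the others use $\beta\in\A^{N-1}$. For a profile $\bo q$ and a family $\beta$ indexed by $I$, Girsanov's theorem gives
\begin{equation}\label{ent}
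\E^{\bo q}_t\Big[\log\big(\EE^{q^I}_{t,T}/\EE^\beta_{t,T}\big)\Big]=\frac12\,\E^{\bo q}_t\int_t^T|q^I-\beta|^2ds\,,\qquad q^I=(q^j)_{j\in I}\,.
\end{equation}

The elimination procedure is the usual one for infinite games \cite{CLL,MR}.

\begin{defn}
A strategy $\alpha$ of player $i$ is \emph{strictly dominated} relative to $S\subset\A^{N-1}$ if there is $\alpha'\in\A$ such that $J^i(\alpha',\beta)<J^i(\alpha,\beta)$ for all $\beta\in S$. We set $S^i_0=\A$, and we let $S^i_{k+1}$ be the set of the $\alpha\in S^i_k$ which are not strictly dominated relative to $S_k^{-i}:=\prod_{j\ne i}S^j_k$. We write $S_k=\prod_iS^i_k$.
\end{defn}

Since these sets decrease with $k$,
\begin{equation}\label{br}
\text{a best response to an element of }S^{-i}_k\text{ belongs to }S^i_{k+1}\,.
\end{equation}
In particular, a Nash equilibrium belongs to every $S_k$.

\begin{hp}\label{hp1}
The set $A$ is compact and convex. The function $L$ is continuous on $\Omega\times A$, and $a\mapsto L(x,a)-\frac\mu2|a|^2$ is convex for some $\mu>0$. The function $F$ is bounded and Borel, and $G$ is Lipschitz on $\Omega\times\mathcal P(\Omega)$.
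\end{hp}

We put $H(x,p)=\max_{a\in A}(-a\cdot p-L(x,a))$. The maximizer $\hat a(x,p)=-H_p(x,p)$ is $\mu^{-1}$-Lipschitz in $p$. Our second group of assumptions is \emph{Hypotheses 2.3} of \cite{Ric2}, for the diffusion matrix $\frac12I$.

\begin{hp}\label{hp2}
For some $\gamma\in(0,1)$:
\begin{itemize}
\item[a.] $H$ is smooth and $0<H_{pp}\le CI$.
\item[b.] $F$ and $G$ are smooth in $x$, $\mathcal C^1$ in $m$ and monotone, that is, $\int_\Omega(F(x,m)-F(x,m'))\,d(m-m')\ge0$, and likewise for $G$.
\item[c.] Uniformly in $m$, the functions $F$, $G$, $\frac{\delta F}{\delta m}$, $\frac{\delta G}{\delta m}$ are bounded in $\mathcal C^\gamma$, $\mathcal C^{2+\gamma}$, $\mathcal C^{\gamma,2+\gamma}$, $\mathcal C^{2+\gamma,2+\gamma}$ respectively. The last two are $\dw$-Lipschitz with values in $\mathcal C^{\gamma,1+\gamma}$ and $\mathcal C^{2+\gamma,2+\gamma}$.
\item[d.] On $\partial\Omega$, the normal derivative of $G$ in $x$ vanishes, and so do those of $\frac{\delta F}{\delta m}(x,m,y)$ and $\frac{\delta G}{\delta m}(x,m,y)$ in $y$.
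\end{itemize}
\end{hp}

We can now state our results. The first one says that the game is dominance solvable.

\begin{thm}\label{thmA}
Assume Hypotheses \ref{hp1} and let $N\ge2$. System \eqref{nash} has a mild solution with bounded gradient. If $\bar\alpha^i_t=\hat a(X^i_t,D_{x_i}v^N_i(t,\bo X_t))$, then
$$
\bigcap_{k\ge0}S_k=\{\bar{\bo\alpha}\}\,.
$$
More precisely, there is $C_N$ such that $\E^{\bar{\bo\alpha}}\int_0^T|\alpha-\bar\alpha^i|^2dt\le C_N^{k+1}/k!$ for all $\alpha\in S^i_k$.
\end{thm}

The second one is the convergence result.

\begin{thm}\label{thmB}
Assume Hypotheses \ref{hp1} and \ref{hp2}. Let $U$ be the solution of the Master Equation and $(u,m)$ that of \eqref{mfg}. There is $C$, independent of $N$ and $m_0$, such that for $k\ge C\sqrt N$, for every $\bo\alpha\in S_k$ and for every $i$,
\begin{gather}
\E^{\bo\alpha}\int_0^T\big|\alpha^i_t+H_p\big(X^i_t,D_xU(t,X^i_t,m^{N,i}_{\bo X_t})\big)\big|^2dt\le\frac C{N^2}\,,\label{B1}\\
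\big|J^i(\bo\alpha)-\E\big[U(0,X^i_0,m^{N,i}_{\bo X_0})\big]\big|\le\frac CN\,,\label{B2}\\
\sup_{t\in[0,T]}\E^{\bo\alpha}\big[\dw(m^N_{\bo X_t},m(t))\big]\le C\omega_N\,.\label{B3}
\end{gather}
\end{thm}

The third one shows that the number of rounds is optimal. For a Borel field $b:[0,T]\times\Omega\to A$, let $m^b(t)$ be the law at time $t$ of the reflected diffusion with drift $b$ and initial law $m_0$.

\begin{thm}\label{thmC}
Assume Hypotheses \ref{hp1}. Let $d\ge2$, let $m_0$ have full support, and let $\psi$ be a nonconstant Neumann eigenfunction of the Laplacian in $\Omega$. Suppose that $A$ contains the closed unit ball, and that
$$
L(x,a)=\tfrac12|a|^2\ \text{ for }|a|\le1\,,\qquad F=0\,,\qquad G(x,m)=\int_\Omega\psi\,dm\,.
$$
There are $\theta,C>0$ with the following property. If $1\le k\le\theta\sqrt N$ and $\bo g$ is any profile with $|g^i|\le1$ for all $i$, then there is $\bo\alpha\in S_k$ such that
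\begin{equation}\label{C1}
\max_i\ \E^{\bo\alpha}\int_0^T|\alpha^i_t-g^i_t|^2dt\le C\Big(\frac k{\sqrt N}\Big)^{2/3}.
\end{equation}
In particular, if $k_N=o(\sqrt N)$, then for every Borel field $b$ with $|b|\le1$ there are $\bo\alpha_N\in S_{k_N}$ such that $\sup_t\E^{\bo\alpha_N}[\dw(m^N_{\bo X_t},m^b(t))]\to0$.
\end{thm}

The game of Theorem \ref{thmC} can be chosen to satisfy Hypotheses \ref{hp2} as well. It suffices to take $H(p)=\phi(|p|)$, with $\phi$ smooth, $\phi(r)=r^2/2$ on $[0,1]$ and $0<\phi''(r)\le C(1+r)^{-3}$. Its Nash equilibrium is $\bo0$, and the solution $m$ of \eqref{mfg} is the heat flow. If strategies were not allowed to react to the other players, it would be solved in one round.

By \eqref{br}, Theorems \ref{thmA} and \ref{thmB} apply to the $k$-th step of the simultaneous best response iteration, from any initial profile and without damping. The proof of Theorem \ref{thmC} uses only best responses to single profiles, so it holds for the point rationalizability of \cite{Ber} too. We do not claim that $\sqrt N$ rounds are needed in every game, and we do not prove the lower bound for $d=1$.

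\section{The Nash system, the Master Equation and best responses}

We use the Nash system and the Master Equation only through the following property. We abbreviate $F^i_t=F(X^i_t,m^{N,i}_{\bo X_t})$ and $G^i=G(X^i_T,m^{N,i}_{\bo X_T})$.

\begin{defn}
A \emph{$(\kappa,\varrho)$-solution} is a family of progressively measurable processes $(U^i,Z^{ij},r^i)_{i,j}$ such that
$$
|Z^{ii}|\le\kappa\,,\qquad|Z^{ij}|\le\kappa/N\ \ (j\ne i)\,,\qquad|r^i|\le\varrho\,,
$$
and such that, with $\alpha^{*j}=\hat a(X^j,Z^{jj})$,
\begin{equation}\label{ref}
U^i_t=G^i+\int_t^T\Big(F^i+r^i-H(X^i,Z^{ii})+\sum_{j\ne i}\alpha^{*j}\cdot Z^{ij}\Big)ds-\sum_j\int_t^TZ^{ij}\cdot dB^j.
\end{equation}
\end{defn}

\begin{prop}\label{propnash}
Under Hypotheses \ref{hp1}, system \eqref{nash} has a mild solution with bounded gradient. The processes $U^i_t=v^N_i(t,\bo X_t)$ and $Z^{ij}_t=D_{x_j}v^N_i(t,\bo X_t)$ form a $(\kappa_N,0)$-solution for some $\kappa_N$.
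\end{prop}

\begin{proof}
Let $P_t$ be the Neumann heat semigroup of $\Omega^N$, which is a tensor product. The Gaussian bound on the gradient of the heat kernel of $\Omega$ gives, for $t\le T$,
$$
\|DP_t\phi\|_\infty\le C_Nt^{-1/2}\|\phi\|_\infty\,,\qquad\|DP_t\phi\|_\infty\le C_N\,\mathrm{Lip}(\phi)\,.
$$
A mild solution satisfies $v^N_i(t)=P_{T-t}[v^N_i(T)]+\int_t^TP_{s-t}[\mathcal N^i(\cdot,Dv^N(s))]\,ds$, where
$$
\mathcal N^i(\bo x,p)=F(x_i,m^{N,i}_{\bo x})-H(x_i,p^{ii})+\sum_{j\ne i}\hat a(x_j,p^{jj})\cdot p^{ij}.
$$
This is a fixed point problem for $p=Dv^N$, and $\mathcal N^i$ is locally Lipschitz in $p$ with linear growth. For large $\lambda$, the fixed point map preserves a ball of the norm $\sup_te^{-\lambda(T-t)}\|p(t)\|_\infty$. On that ball it is a contraction for the same norm with a larger $\lambda$. This gives the solution.

For bounded Borel $\phi$, It\^o's formula gives $\phi(\bo X_s)=P_{s-t}\phi(\bo X_t)+\int_t^sDP_{s-t'}\phi(\bo X_{t'})\cdot d\bo B_{t'}$. The stochastic Fubini theorem then yields \eqref{ref}.
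\end{proof}

The next statement collects results of Ricciardi: the well-posedness theorem of \cite{Ric1}, and \emph{Theorems 3.1, 3.2, 4.2}, \emph{Proposition 4.1} and \emph{Lemma 5.2} of \cite{Ric2}.

\begin{thm}\label{thmRic}
Assume Hypotheses \ref{hp2}. The Master Equation with Neumann conditions has a classical solution $U$, and $u(t,x)=U(t,x,m(t))$ for the unique solution $(u,m)$ of \eqref{mfg}. The derivatives $D_xU$ and $D_mU$ are bounded, and $D_xU$ is $\dw$-Lipschitz in $m$. The projections $u^N_i(t,\bo x)=U(t,x_i,m^{N,i}_{\bo x})$ are $\mathcal C^1$, they are $W^{2,\infty}$ in $\bo x$, and
$$
D_{x_j}u^N_i=\frac1{N-1}D_mU(t,x_i,m^{N,i}_{\bo x},x_j)\qquad(j\ne i)\,.
$$
They solve \eqref{nash} almost everywhere, with an additional source $r^N_i$ such that $\|r^N_i\|_\infty\le C/N$, and It\^o's formula applies to them.
\end{thm}

Hence $U^i_t=u^N_i(t,\bo X_t)$ and $Z^{ij}_t=D_{x_j}u^N_i(t,\bo X_t)$ give a $(\kappa,\kappa/N)$-solution, with $\kappa$ independent of $N$.

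We now recall the standard description of best responses. Fix a player $i$ and $\beta\in\A^{N-1}$. The backward equation
\begin{equation}\label{bsde}
Y_t=G^i+\int_t^T\Big(F^i-H(X^i,Z^i)+\sum_{j\ne i}\beta^j\cdot Z^j\Big)ds-\sum_j\int_t^TZ^j\cdot dB^j
\end{equation}
has a Lipschitz generator, so it has a unique square integrable solution \cite{EPQ}. By Girsanov's theorem, for every $\alpha\in\A$,
$$
J^i(\alpha,\beta)=\E[Y_0]+\E^{(\alpha,\beta)}\int_0^T\big(L(X^i,\alpha)+\alpha\cdot Z^i+H(X^i,Z^i)\big)dt\,.
$$
Therefore \emph{the unique best response to $\beta$ is $\hat a(X^i,Z^i)$}. In particular, the profile $\bar{\bo\alpha}$ of Theorem \ref{thmA} is a Nash equilibrium, and no $S_k$ is empty.

Finally, we relate dominance to best responses. Let $\beta_1,\dots,\beta_n$ be families with the same index set, and let $w_1,\dots,w_n$ be probability weights. It\^o's formula shows that $\sum_lw_l\EE^{\beta_l}=\EE^\beta$, where
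\begin{equation}\label{mix}
\beta_t=\sum_l\pi^l_t\,\beta_{l,t}\,,\qquad\pi^l_t=\frac{w_l\EE^{\beta_l}_t}{\sum_{l'}w_{l'}\EE^{\beta_{l'}}_t}\,.
\end{equation}
We call $\beta$ a \emph{mixture} of the $\beta_l$; its components take values in $A$. For $S\subset\A^{N-1}$, let $\cco\,S$ be the closure in $L^2(dt\otimes\P)$ of the set of mixtures of elements of $S$. The following lemma combines Pearce's separation argument \cite{Pea} with Bene\v s' compactness of the set of densities \cite{Ben}.

\begin{lem}\label{pearce}
If $\alpha$ is not strictly dominated relative to a nonempty set $S$, then it is the best response to some $\beta\in\cco\,S$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the closed convex hull of $\{\EE^\beta_T:\beta\in S\}$ in $L^2(\P)$. It is bounded, hence weakly compact.

Every element of $\mathcal K$ is of the form $\EE^\beta_T$ with $\beta\in\cco\,S$. Indeed, suppose that $\EE^{\beta_n}_T\to M_T$ in $L^2$ for some mixtures $\beta_n$, and let $M_t=\E[M_T|\F_t]$. Since $1/\EE_T^{\beta_n}$ is bounded in $L^1$, Fatou's lemma gives $M>0$. By It\^o's isometry, $\EE^{\beta_n}\beta_n$ converges in $L^2(dt\otimes\P)$. So $\beta_n$ converges in measure, and then in $L^2$, to some $\beta$ such that $M=\EE^\beta$.

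For each $\alpha'\in\A$, the cost $J^i(\alpha',\beta)$ is a continuous linear function of $\EE^\beta_T$. Suppose that $\alpha$ is not a best response to any $\beta\in\cco\,S$. By compactness, there are $\alpha_1,\dots,\alpha_n$ such that at each point of $\mathcal K$ one of the numbers $J^i(\alpha_l,\beta)-J^i(\alpha,\beta)$ is negative. The vectors formed by these $n$ numbers fill a compact convex set disjoint from $[0,\infty)^n$. Separating the two sets, we find probability weights $w_l$ with
$$
\sum_lw_lJ^i(\alpha_l,\beta)<J^i(\alpha,\beta)\qquad\forall\,\beta\in S\,.
$$
Let $\alpha'$ be the mixture of the $\alpha_l$ with these weights. By convexity,
$$
\EE^{\alpha'}_tL(X^i_t,\alpha'_t)\le\sum_lw_l\,\EE^{\alpha_l}_tL(X^i_t,\alpha_{l,t})\,.
$$
Thus $J^i(\alpha',\beta)\le\sum_lw_lJ^i(\alpha_l,\beta)$, and $\alpha'$ strictly dominates $\alpha$.
\end{proof}

\section{The surviving strategies and their properties}

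In this section we fix a $(\kappa,\varrho)$-solution. Constants depend only on $A$, $L$, $T$ and $\kappa$. We measure the distance of a control from $\alpha^{*i}$ by
$$
\ell^i_t(a)=L(X^i_t,a)+a\cdot Z^{ii}_t+H(X^i_t,Z^{ii}_t)\,,
$$
which satisfies
\begin{equation}\label{ell}
\frac\mu2|a-\alpha^{*i}_t|^2\le\ell^i_t(a)\le C\,,\qquad\ell^i_t\big(\hat a(X^i_t,z)\big)\le\frac1\mu|z-Z^{ii}_t|^2.
\end{equation}
For the last inequality, note that $a=\hat a(X^i_t,z)$ minimizes $L(X^i_t,a)+a\cdot z$. Hence $\ell^i_t(a)\le(a-\alpha^{*i}_t)\cdot(Z^{ii}_t-z)$.

The main difficulty is that a surviving strategy is optimal under the belief of its owner, while it must be estimated under the beliefs of the other players. We therefore take the worst case over all of them. Let $\Q_k$ be the set of the profiles $\bo q$ such that $q^j\in S^j_k$ for all $j$ except at most one. Let $R_k(t)$ be the least constant such that
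$$
\E^{\bo q}_{t'}\int_{t'}^T\ell^i_s(\alpha_s)\,ds\le R_k(t)\quad\text{a.s.}
$$
for all $t'\in[t,T]$, all $i$, all $\alpha\in S^i_k$ and all $\bo q\in\Q_k$. It is convenient to reverse time, and to put
$$
a_k(s)=R_k(T-s)^{1/2},\qquad(\I a)(s)=\int_0^s\frac{a(s')}{\sqrt{s-s'}}\,ds'.
$$
The functions $a_k$ and $\I a_k$ are nondecreasing. By \eqref{ell}, for some $C_0$,
\begin{equation}\label{modulus}
a_k(0)=0\,,\qquad a_k(s)\le a_k(s')+C_0\sqrt{s-s'}\quad\text{for }s'\le s\,.
\end{equation}

We first pass from surviving strategies to beliefs about them.

\begin{lem}\label{beliefs}
Let $\beta\in\cco\,S^{-i}_k$, $c\in\A$, $\bo q\in\Q_k$ and $j\ne i$. Then
\begin{align}
\E^{(c,\beta)}_t\int_t^T|\beta^j-\alpha^{*j}|^2ds&\le\frac2\mu R_k(t)\,,\label{bel1}\\
\E^{\bo q}_t\int_t^T|q^{-i}-\beta|^2ds&\le C\big(1+NR_k(t)\big)\,.\label{bel2}
\end{align}
\end{lem}

\begin{proof}
Suppose first that $\beta\in S_k^{-i}$. Then $(c,\beta)\in\Q_k$, and \eqref{bel1} follows from \eqref{ell}. In \eqref{bel2}, the exceptional index of $\bo q$ contributes at most $T(\mathrm{diam}\,A)^2$. Each of the other indices contributes at most $8R_k(t)/\mu$, as we see by comparing $q^j$ and $\beta^j$ with $\alpha^{*j}$.

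Let now $\beta$ be a mixture as in \eqref{mix}. For $s\ge t$ we have $\EE^\beta_{t,s}\pi^l_s=\pi^l_t\EE^{\beta_l}_{t,s}$. By convexity,
$$
\EE^\beta_{t,s}|\beta^j_s-\alpha^{*j}_s|^2\le\sum_l\pi^l_t\,\EE^{\beta_l}_{t,s}|\beta^j_{l,s}-\alpha^{*j}_s|^2 .
$$
Multiplying by $\EE^c_{t,s}$ and integrating, we get \eqref{bel1}. Moreover, $\log\EE^\beta_{t,T}\ge\sum_l\pi^l_t\log\EE^{\beta_l}_{t,T}$. By \eqref{ent}, the left-hand side of \eqref{bel2} is at most the average, with weights $\pi^l_t$, of the same quantities for the $\beta_l$. This gives \eqref{bel2} with the same constant.

Both inequalities pass to limits in $L^2(dt\otimes\P)$, because the strategies are uniformly bounded and the densities converge in $L^2$.
\end{proof}

The effect of one round is described by the next inequality.

\begin{prop}\label{key}
Up to increasing $C_0$, for all $k\ge0$ and $s\in[0,T]$,
\begin{equation}\label{rec}
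a_{k+1}(s)\le C_0\big(\varrho+\I a_k(s)\big)\big(1+\sqrt N\,a_k(s)\big)\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $t\in[0,T]$ and $\alpha\in S^i_{k+1}$. By Lemma \ref{pearce}, $\alpha$ is the best response to some $\beta\in\cco\,S^{-i}_k$. So $\alpha=\hat a(X^i,Z^i)$, where $(Y,Z)$ solves \eqref{bsde}. Put $\tilde Y=Y-U^i$ and $\tilde Z^j=Z^j-Z^{ij}$, and
$$
c=\int_0^1\hat a(X^i,Z^{ii}+\lambda\tilde Z^i)\,d\lambda\in\A\,,\qquad f=\sum_{j\ne i}(\beta^j-\alpha^{*j})\cdot Z^{ij}-r^i.
$$
Let $\bo p=(c,\beta)$. Subtracting \eqref{ref} from \eqref{bsde}, we find
\begin{equation}\label{diff}
d\tilde Y=-f\,ds+\sum_j\tilde Z^j\cdot(dB^j-p^jds)\,,\qquad\tilde Y_T=0\,.
\end{equation}

\emph{Step 1: the source term.} Let $t'\in[t,T)$ and $t_n=t'+2^{-n}(T-t')$. By \eqref{bel1}, the Cauchy--Schwarz inequality and the monotonicity of $R_k$,
\begin{align*}
\E^{\bo p}_{t'}\int_{t_{n+1}}^{t_n}|\beta^j-\alpha^{*j}|\,ds&\le C\sqrt{(t_{n+1}-t')R_k(t_{n+1})}\\
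&\le2C\int_{t_{n+2}}^{t_{n+1}}\sqrt{\frac{R_k(s)}{s-t'}}\,ds\,.
\end{align*}
We sum over $n\ge0$ and use $\sum_{j\ne i}\|Z^{ij}\|_\infty\le\kappa$. We obtain
$$
\E^{\bo p}_{t'}\int_{t'}^T|f|\,ds\le\Theta:=C\big(\varrho+\I a_k(T-t)\big)\qquad\forall\,t'\in[t,T]\,.
$$

\emph{Step 2: the estimate under the belief of player $i$.} By \eqref{diff} and Step 1, $|\tilde Y|\le\Theta$ on $[t,T]$. It\^o's formula for $\tilde Y^2$ then gives $\E^{\bo p}_{t'}\int_{t'}^T|\tilde Z|^2ds\le2\Theta^2$. By \eqref{ell},
$$
\E^{\bo p}_{t'}\int_{t'}^T\ell^i_s(\alpha_s)\,ds\le M:=\frac{2\Theta^2}\mu\qquad\forall\,t'\in[t,T]\,.
$$

\emph{Step 3: change of belief.} If $M=0$, then $\ell^i(\alpha)=0$ a.e. on $[t,T]$ and there is nothing to prove. Otherwise, let $\xi=\int_{t'}^T\ell^i_s(\alpha_s)\,ds$. We write $\xi^n$ as an integral over ordered times and apply Step 2 $n$ times, as in Khasminskii's lemma. This gives $\E^{\bo p}_{t'}[\xi^n]\le n!M^n$, and so $\E^{\bo p}_{t'}[e^{\xi/2M}]\le2$.

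Let $\bo q\in\Q_k$. The entropy inequality, \eqref{ent} and \eqref{bel2} yield
$$
\frac{\E^{\bo q}_{t'}[\xi]}{2M}\le\log2+\frac12\,\E^{\bo q}_{t'}\int_{t'}^T|\bo q-\bo p|^2ds\le C\big(1+NR_k(t)\big)\,.
$$
Since $\Q_{k+1}\subset\Q_k$, we have proved that $R_{k+1}(t)\le C\Theta^2(1+NR_k(t))$. This is \eqref{rec}.
\end{proof}

\section{The convergence result}

For fixed $N$, inequality \eqref{rec} is a linear Volterra inequality.

\begin{proof}[Proof of Theorem \ref{thmA}]
We use the $(\kappa_N,0)$-solution of Proposition \ref{propnash}, for which $\bo\alpha^*=\bar{\bo\alpha}$. By \eqref{modulus}, $a_k\le C_0\sqrt T$. So \eqref{rec} gives $a_{k+1}\le C_N\I a_k$, and therefore
$$
a_k(T)\le C_0\sqrt T\,\frac{(C_N\sqrt{\pi T})^k}{\Gamma(1+k/2)}\,.
$$
The Nash equilibrium $\bar{\bo\alpha}$ belongs to $S_k\subset\Q_k$. The estimate of the theorem now follows from \eqref{ell} and Stirling's formula. Since $\P^{\bar{\bo\alpha}}$ is equivalent to $\P$, a strategy which belongs to every $S^i_k$ equals $\bar\alpha^i$.
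\end{proof}

For large $N$, the last factor in \eqref{rec} limits the speed at which the elimination moves backwards in time. We bound $a_k$ by a front which advances by a multiple of $N^{-1/2}$ at each round.

\begin{prop}\label{front}
Suppose that $\varrho\le\kappa/N$. There is $C$, depending only on $A$, $L$, $T$ and $\kappa$, such that
$$
R_k(t)\le\frac C{N^2}\qquad\text{whenever}\quad k\ge C\sqrt N\,(T-t)+\log N\,.
$$
\end{prop}

\begin{proof}
Increasing $C_0$, we may replace $\varrho$ with $1/N$ in \eqref{rec}. Choose $\lambda$ such that $C_0\sqrt{\pi/\lambda}\le\frac18$, and set
$$
\tau=\frac1{8e^2\sqrt\pi\,C_0^2\sqrt N}\,,\qquad\bar a(s)=\frac{8C_0e^{\lambda s}}N\,,\qquad\varphi_k(s)=C_0\sqrt\tau\,e^{s/\tau-k}.
$$
Then $C_0(1/N+\I\bar a)\le\bar a/4$ and $\I\varphi_k\le\sqrt{\pi\tau}\,\varphi_k$. The statement is trivial for bounded $N$, so we take $N$ large. We claim that
\begin{equation}\label{claim}
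a_k\le\bar a+\varphi_k\qquad\text{on }[0,k\tau\wedge T]\,.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and let $J=[0,(k+1)\tau\wedge T]$. For $s\ge k\tau$ we have $\varphi_k(s)\ge C_0\sqrt\tau$, so \eqref{modulus} gives $a_k\le\bar a+2\varphi_k$ on all of $J$. Also, $\varphi_k\le eC_0\sqrt\tau$ on $J$, and $\sqrt N\,\bar a(T)\le1$ for large $N$. By \eqref{rec}, on $J$,
\begin{align*}
a_{k+1}&\le\Big(\frac{\bar a}4+2C_0\sqrt{\pi\tau}\,\varphi_k\Big)\big(2+2\sqrt N\varphi_k\big)\\
&\le\frac{\bar a}2+\varphi_k\Big(\frac{\sqrt N\,\bar a(T)}2+4C_0\sqrt{\pi\tau}+4e\sqrt\pi\,C_0^2\,\tau\sqrt N\Big).
\end{align*}
The last term in the bracket equals $1/(2e)$, and the first two tend to $0$ as $N\to\infty$. So for large $N$ we have $a_{k+1}\le\bar a+\varphi_k/e=\bar a+\varphi_{k+1}$ on $J$. This proves \eqref{claim}.

If $k\ge s/\tau+\log N$, then $s\le k\tau$ and $\varphi_k(s)\le C/N$. Hence $a_k(s)\le C/N$.
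\end{proof}

To pass from strategies to trajectories we use a standard consequence of the entropy inequality.

\begin{lem}\label{traj}
For every profile $\bo\alpha$, every Borel field $b$ with values in $A$ and every $t\in[0,T]$,
$$
\E^{\bo\alpha}\big[\dw(m^N_{\bo X_t},m^b(t))^2\big]\le C\omega_N^2+\frac CN\sum_i\E^{\bo\alpha}\int_0^t|\alpha^i_s-b(s,X^i_s)|^2ds\,.
$$
\end{lem}

\begin{proof}
Let $\bo b$ be the profile $(b(s,X^i_s))_i$, and let $\xi=\dw(m^N_{\bo X_t},m^b(t))$. Under $\P^{\bo b}$ the $X^i_t$ are independent with law $m^b(t)$. So $\bar\xi:=\E^{\bo b}[\xi]\le C\omega_N$, by \cite{FG}. Moving one player changes $\xi$ by at most $C/N$, and McDiarmid's inequality gives $\E^{\bo b}[e^{cN(\xi-\bar\xi)^2}]\le2$ for some $c>0$. We conclude with the entropy inequality on $\F_t$, since the relative entropy of $\P^{\bo\alpha}$ with respect to $\P^{\bo b}$ on $\F_t$ is $\frac12\E^{\bo\alpha}\int_0^t|\bo\alpha-\bo b|^2ds$.
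\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We use the $(\kappa,\kappa/N)$-solution given by Theorem \ref{thmRic}. For $k\ge C\sqrt N$, Proposition \ref{front} gives $R_k(0)\le C/N^2$. Since $\bo\alpha\in S_k\subset\Q_k$, estimate \eqref{B1} follows from \eqref{ell}.

Taking the expectation of \eqref{ref} under $\P^{\bo\alpha}$, we get
$$
J^i(\bo\alpha)-\E[U^i_0]=\E^{\bo\alpha}\int_0^T\Big(\ell^i(\alpha^i)+\sum_{j\ne i}(\alpha^j-\alpha^{*j})\cdot Z^{ij}-r^i\Big)dt\,.
$$
Each of the three terms is $O(1/N)$, which proves \eqref{B2}.

Finally, let $b(t,x)=\hat a(x,D_xU(t,x,m(t)))$, so that $m^b=m$. As $D_xU$ is Lipschitz in the measure,
$$
|\alpha^{*i}_t-b(t,X^i_t)|\le C\dw(m^N_{\bo X_t},m(t))+\frac CN\,.
$$
Lemma \ref{traj}, estimate \eqref{B1} and Gronwall's lemma give \eqref{B3}.
\end{proof}

\section{The trajectories after few rounds}

In this section we prove Theorem \ref{thmC}, and we work under its assumptions. Let $-\Delta\psi=\lambda\psi$ and $w(t,x)=e^{-\lambda(T-t)/2}\psi(x)$. By It\^o's formula, up to an additive constant,
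\begin{equation}\label{J6}
J^l(\bo\alpha)=\E^{\bo\alpha}\int_0^T\big(L(X^l,\alpha^l)+f^l\big)dt\,,\qquad f^l_t=\frac1{N-1}\sum_{j\ne l}\alpha^j_t\cdot Dw(t,X^j_t)\,.
\end{equation}
By convexity of $L$,
\begin{equation}\label{L6}
L(x,a)-\gamma\cdot a+\tfrac12|\gamma|^2\ge0\qquad(a\in A,\ |\gamma|\le1)\,,
\end{equation}
with equality for $a=\gamma$. In particular $\bo0$ is a Nash equilibrium, and $0\in S^l_k$ for all $k$.

We fix Borel unit vector fields $\vartheta$ and $\eta$ on $\Omega$ with $\vartheta\cdot D\psi=|D\psi|$ and $\eta\cdot D\psi=0$. This is where we use $d\ge2$. A player who moves along $\pm\vartheta$ changes the costs of the others, while a player who moves along $\pm\eta$ does not.

The idea of the construction is as follows. Player $l$ believes that the even players will later pay or charge her an amount which depends on the observed trajectories. She also believes that the odd players are moving along $\pm\eta$. They are not, and her mistake keeps the amount within its range. Both beliefs are justified in the same way, with one round less.

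\subsection*{Keeping away from critical points}
The even players cannot pay if they are all close to critical points of $\psi$, so we need to control their positions. Take a closed ball $\{|x-x_0|\le r_0\}$ in the interior of $\Omega$, with $r_0\le1$, on which $D\psi\ne0$. Let $h=\phi_+^3$, where $\phi(x)=r_0^2-|x-x_0|^2$. There are $c_0,\Lambda>0$ such that
$$
0\le h\le1\,,\qquad|Dw|\ge c_0h\,,\qquad\tfrac12\Delta h+a\cdot Dh\ge-\Lambda h\quad\forall\,a\in A\,.
$$
The last inequality holds because its left-hand side is at least $3\phi_+(|D\phi|^2-C\phi)$, which is nonnegative near the boundary of the ball. For $P\subset\{1,\dots,N\}$ put
$$
\Xi^P_t=\frac{e^{\Lambda t}}N\sum_{j\in P,\ j\text{ even}}h(X^j_t)\,.
$$
Under any $\P^{\bo q}$, this is the sum of a nondecreasing process and a martingale with bracket at most $C/N$. By Doob's inequality, for every stopping time $\rho$ and every $x>0$,
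\begin{equation}\label{doob}
\P^{\bo q}\Big(\inf_{\rho\le t\le T}\Xi^P_t\le\Xi^P_\rho-x\ \Big|\ \F_\rho\Big)\le\frac C{Nx^2}\,.
\end{equation}

Let $N\ge8$, and let $M$ be a large parameter. The constants below do not depend on $M$, $N$ or $k$. We set
\begin{gather*}
z_0=\frac1{12}\int_\Omega h\,dm_0>0\,,\qquad c_1=\frac{c_0z_0e^{-\Lambda T}}4\,,\qquad\tau=\frac M{\sqrt N}\,,\qquad\eps=\frac{z_0\tau}{4T}\,,\\
t_k=T-k\tau\,,\qquad z_k=z_0+4k\eps\,.
\end{gather*}
We take $M$ so large that $|\Xi^P-\Xi^{P\setminus\{l\}}|\le\eps$, and that the right-hand side of \eqref{doob} is at most $\frac12$ for $x=\eps$.

\subsection*{The strategies}
A \emph{plan of depth $k$}, where $k\tau\le T$, consists of:
\begin{itemize}
\item a set of players $P$ with $N-|P|+k\le N/4$;
\item a deterministic time $s\in[0,t_k]$ and an $\F_s$-measurable time $s'\in[s,t_k]$;
\item for each odd $j\in P$, a progressively measurable process $\eta^j$ with $\eta^j_t\in\{\pm\eta(X^j_t)\}$.
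\end{itemize}
The plan is active on $[s,\rho)$, where
$$
\rho=s'\wedge\inf\{t\ge s:\ \Xi^P_t\le z_k\}\,.
$$

For $0\le n\le k$, $l\in P$ and any strategy $g$ with $|g|\le1$, we define a process $\chi^{n,l}[g]$ with values in $[0,1]$, which vanishes outside $[s,\rho)$. We start with $\chi^{0,l}[g]=\mathbf 1_{[s,\rho)}$. For $n\ge1$, let $O$ be the set of the odd players in $P\setminus\{l\}$, so that $|O|\ge N/8$. Put
\begin{gather*}
\sigma^j=\chi^{n-1,j}[\eta^j]\,\eta^j\quad(j\in O)\,,\qquad\zeta^2=\frac1{|O|}\sum_{j\in O}|\sigma^j|^2,\quad\zeta\ge0\,,\\
d\Sigma=\frac1{\sqrt{|O|}}\sum_{j\in O}\sigma^j\cdot(dB^j-\sigma^jdt)\,,\\
\delta=\frac{c_1}2(k-n+1)\tau\,,\qquad K=\delta\sqrt{|O|}\,.
\end{gather*}
Let $y$ solve, with $y_0=0$,
\begin{equation}\label{promise}
\delta\,dy=\frac12|\gamma|^2dt-\gamma\cdot dB^l+\frac K2\,y(1-y^2)\,d\Sigma\,,\qquad\gamma=\zeta(1-y^2)g\,.
\end{equation}
The coefficients are uniformly Lipschitz in $y\in[-1,1]$ and vanish at $y=\pm1$. So there is a unique strong solution, and it stays in $(-1,1)$. We define
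$$
\chi^{n,l}[g]=\zeta(1-y^2)\,.
$$
The quantity $\delta y$ will be the cost that player $l$ expects from the others.

We first show that $\chi^{n,l}[g]$ is close to $1$ while the plan is active, provided that the odd players do not move along the directions $\eta^j$.

\begin{lem}\label{active}
Let $\bo q$ be a profile with $q^j\cdot\eta^j\le0$ for all odd $j\in P$. Then, for all $n\le k$, $l\in P$ and $g$,
$$
\E^{\bo q}_s\int_s^\rho\big(1-\chi^{n,l}[g]^2\big)dt\le\frac{C_1(t_k-s)}{M^2}\,.
$$
\end{lem}

\begin{proof}
Let $n\ge1$. Under $\P^{\bo q}$, the process $\Sigma$ has drift at most $-\sqrt{|O|}\,\zeta^2$ and bracket $\zeta^2dt$, and it is orthogonal to $B^l$. Let $V(y)=-\log(1-y^2)$, so that
$$
V'(y)=\frac{2y}{1-y^2}\,,\qquad\frac12V''(y)\le\frac2{(1-y^2)^2}\,.
$$
By \eqref{promise}, the martingale part of $V(y)$ has bounded integrands, and its drift is at most
$$
\frac C\delta-\frac{K^2\zeta^2y^2}{\delta^2}+\frac{2\zeta^2}{\delta^2}\Big(1+\frac{K^2y^2}4\Big)\le\frac1{\delta^2}\Big(C-\frac{K^2\zeta^2y^2}2\Big).
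$$
Here we used $\delta\le c_1T$. Since $V\ge0$ and $V(y_s)=0$, we obtain
$$
\E^{\bo q}_s\int_s^\rho\zeta^2y^2\,dt\le\frac{C(t_k-s)}{K^2}\le\frac{C(t_k-s)}{M^2(k-n+1)^2}\,.
$$
Now
$$
1-\chi^{n,l}[g]^2\le(1-\zeta^2)+2\zeta^2y^2,
$$
and $1-\zeta^2$ is an average of the quantities $1-\chi^{n-1,j}[\eta^j]^2$. For $n=0$ the integral in the statement is zero. The lemma follows by induction on $n$, because $\sum_{n=1}^k(k-n+1)^{-2}\le2$.
\end{proof}

From now on we also require $C_1/M^2\le z_0e^{-\Lambda T}/4$. We call $M_0$ a constant such that all our requirements hold for $M\ge M_0$.

\begin{prop}\label{survive}
For every plan of depth $k$, every $n\le k$, $l\in P$ and $g$ with $|g|\le1$, the strategy $\chi^{n,l}[g]\,g$ belongs to $S^l_n$.
\end{prop}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $n$. The case $n=0$ is trivial. Let $n\ge1$, and keep the notation of \eqref{promise}. By \eqref{br}, it is enough to find $\beta\in S^{-l}_{n-1}$ to which $\gamma$ is a best response. Put
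$$
P'=P\setminus\{l\}\,,\qquad\Delta=t_{n-1}-t_k=(k-n+1)\tau\,.
$$

\emph{Step 1: the amount to be paid.} Let $\Gamma=\{\Xi^{P'}_{t_k}\ge z_k-2\eps\}$. On $\{\rho>s\}$ we have $\Xi^P_\rho\ge z_k$, hence $\Xi^{P'}_\rho\ge z_k-\eps$, and \eqref{doob} gives $\P(\Gamma\,|\,\F_\rho)\ge\frac12$. Define
$$
\xi=\frac{\delta\,y_\rho\,\mathbf 1_\Gamma}{\P(\Gamma\,|\,\F_\rho)}\quad\text{on }\{\rho>s\}\,,\qquad\xi=0\quad\text{on }\{\rho=s\}\,.
$$
Since $y_s=0$, we have
\begin{equation}\label{xi}
\E[\xi\,|\,\F_\rho]=\delta y_\rho\,,\qquad|\xi|\le c_1\Delta\,\mathbf 1_\Gamma\,.
\end{equation}

\emph{Step 2: the payment.} Let $\varsigma\in\{\pm1\}$ and $u\in[0,\Delta]$ be $\F_{t_k}$-measurable. Consider the plan of depth $n-1$ with set of players $P'$, times $t_k$ and $t_k+u$, and directions $\eta(X^j)$. This is indeed a plan, because $N-|P'|+n-1\le N-|P|+k$.

Let $\beta^{\varsigma,u}$ be the following profile. Each even $j\in P'$ uses $\chi^{n-1,j}[g^j]\,g^j$, computed in this new plan, with $g^j_t=\varsigma\,\vartheta(X^j_t)\mathbf 1_{t\ge t_k}$. All the other players use $0$. By the induction on $k$, these strategies survive $n-1$ rounds.

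Write $\beta^\pm=\beta^{\pm1,\Delta}$. By pathwise uniqueness in \eqref{promise}, $\beta^{\varsigma,u}=\mathbf 1_{[t_k,t_k+u)}\beta^\pm$ on $\{\varsigma=\pm1\}$. For the profile $\beta^\pm$, the process $f^l$ in \eqref{J6} satisfies $\pm f^l\ge0$. Set
$$
W^\pm(u)=\E^{\beta^\pm}_{t_k}\int_{t_k}^{t_k+u}|f^l_t|\,dt\,,\qquad u\in[0,\Delta]\,.
$$
We choose versions which are continuous in $u$. We can take them measurable with respect to $\bo X_0$ and $(B^j)_{j\in P'}$, because $\beta^\pm$ and $f^l$ are.

Let $\rho'$ be the stopping time of the new plan for $u=\Delta$. On $[t_k,\rho')$ we have $\Xi^{P'}\ge z_0$. Writing $\chi^j=\chi^{n-1,j}[g^j]$, we deduce that on this interval
$$
|f^l|\ge\frac{c_0}N\sum_{j\in P',\,j\text{ even}}\chi^jh(X^j)\ge c_0\Big(z_0e^{-\Lambda T}-\frac1N\sum_{j\in P',\,j\text{ even}}\big(1-(\chi^j)^2\big)\Big).
$$
On $\Gamma$ we have $\Xi^{P'}_{t_k}\ge z_{n-1}+2\eps$. So, by \eqref{doob}, $\rho'=t_{n-1}$ with conditional probability at least $\frac12$. Lemma \ref{active} applies, because the odd players use $0$ in $\beta^\pm$. Therefore, on $\Gamma$,
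$$
W^\pm(\Delta)\ge c_0\Delta\Big(\frac{z_0e^{-\Lambda T}}2-\frac{C_1}{M^2}\Big)\ge c_1\Delta\,.
$$

Let $\varsigma$ be the sign of $\xi$, with $\varsigma=1$ if $\xi=0$. By \eqref{xi}, we can define $u$ as the first point of $[0,\Delta]$ at which $W^\varsigma=|\xi|$. With these choices,
\begin{equation}\label{pay}
\E^{\beta^{\varsigma,u}}_{t_k}\int_{t_k}^Tf^l_t\,dt=\xi\,.
\end{equation}

\emph{Step 3: the belief.} Define $\beta$ by $\beta^j=\sigma^j$ for $j\in O$, and by $\beta^j=(\beta^{\varsigma,u})^j$ for the other $j\ne l$. By the induction on $n$, we have $\sigma^j\in S^j_{n-1}$. Hence $\beta\in S^{-l}_{n-1}$.

The $\sigma^j$ vanish after $\rho$. They do not contribute to $f^l$, since $\sigma^j\cdot Dw(t,X^j_t)=0$. So $f^l=0$ before $t_k$, and $\beta$ agrees with $\beta^{\varsigma,u}$ after $\rho$. Moreover, the random variable $\EE^\beta_{\rho,T}\int_0^Tf^l\,dt$ is measurable with respect to
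$$
\mathcal G=\F_\rho\vee\sigma(B^j:\ j\ne l)\,,
$$
because $\xi$, $\varsigma$ and $u$ are.

Let $\alpha\in\A$ be any strategy of player $l$. The process $B^l$ remains a Brownian motion when we add the whole paths of the other $B^j$ to the filtration. Thus $\E[\EE^\alpha_{\rho,T}\,|\,\mathcal G]=1$. By \eqref{pay} and \eqref{xi},
$$
\E^{(\alpha,\beta)}\Big[\int_0^Tf^l\,dt\ \Big|\ \F_\rho\Big]=\E\Big[\EE^\beta_{\rho,T}\int_0^Tf^l\,dt\ \Big|\ \F_\rho\Big]=\E[\xi\,|\,\F_\rho]=\delta y_\rho\,.
$$
Under $\P^{(\alpha,\beta)}$, the process $\Sigma$ is a martingale and $B^l$ has drift $\alpha$. Since $\gamma$ vanishes after $\rho$, equations \eqref{J6} and \eqref{promise} give, up to the additive constant,
$$
J^l(\alpha,\beta)=\E^{(\alpha,\beta)}\int_0^T\Big(L(X^l,\alpha)-\gamma\cdot\alpha+\frac12|\gamma|^2\Big)dt\,.
$$
By \eqref{L6}, this is nonnegative and vanishes for $\alpha=\gamma$. So $\gamma$ is a best response to $\beta$.
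\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $M=(\sqrt N/k)^{1/3}$, so that $k\tau=M^{-2}$. If $\theta$ is small and $1\le k\le\theta\sqrt N$, then $M\ge M_0$, $k\tau\le T$, $N\ge8$ and $k\le N/4$.

Take the plan of depth $k$ with $P=\{1,\dots,N\}$, $s=0$ and $s'=t_k$. Choose the signs of the $\eta^j$ so that $\eta^j\cdot g^j\le0$. By Proposition \ref{survive}, the profile $\alpha^l=\chi^{k,l}[g^l]\,g^l$ belongs to $S_k$. It satisfies $\alpha^j\cdot\eta^j\le0$ for all odd $j$, so Lemma \ref{active} applies with $\bo q=\bo\alpha$.

The variable $\Xi^P_0$ has mean at least $4z_0$ and variance at most $1/N$, while $z_k\le2z_0$. Chebyshev's inequality and \eqref{doob} give $\P^{\bo\alpha}(\rho<t_k)\le C/N$. Since $|\alpha^l-g^l|^2\le1-\chi^{k,l}[g^l]^2$, we conclude that
$$
\E^{\bo\alpha}\int_0^T|\alpha^l-g^l|^2dt\le\frac{C_1T}{M^2}+k\tau+\frac CN\le C\Big(\frac k{\sqrt N}\Big)^{2/3}.
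$$
This is \eqref{C1}. The last assertion of the theorem follows from Lemma \ref{traj}, with $g^l_t=b(t,X^l_t)$.
\end{proof}

\end{document}
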